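\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\textstyle\sum_{\mathrm{cyc}}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Compact higher-order symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50; Secondary 53C30, 53C35}

\begin{abstract}
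A pseudo-Riemannian manifold is called higher-order symmetric if some iterated
covariant derivative of its curvature tensor vanishes, and proper if, in
addition, it is not locally symmetric. Proper examples exist locally in every
indefinite signature, in all dimensions $n\ge3$. We determine the signatures
$(p,q)$ in which they can be compact: this happens if and only if $p,q\ge2$
and $p+q\ge5$. Thus, there are no compact Lorentzian examples, of any order,
which settles a problem raised by Blanco, S\'anchez and Senovilla. The main
step consists in showing that all compact higher-order symmetric manifolds are
locally homogeneous. We prove this for arbitrary torsion-free connections with
parallel volume, extending a theorem of Goldman and Hirsch on flat
connections. No completeness assumption is made. We also construct compact
examples of every order.
\end{abstract}

\maketitle

\section*{Introduction}

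One says that a pseudo-Riemannian manifold with the curvature tensor $R$ is
\emph{higher-order symmetric} \cite{senovilla} when $\nabla^kR=0$ for some
integer $k\ge1$. We refer to the least such $k$ as its \emph{order}, and call
the manifold \emph{proper} if $k\ge2$, that is, if it fails to be locally
symmetric. By results of Nomizu and Ozeki \cite{nomizu-ozeki} and Tanno
\cite{tanno}, the metric is then indefinite. Plane waves with polynomial
coefficients realize every order, in every indefinite signature and every
dimension $n\ge3$.

Senovilla \cite{senovilla} proved that Lorentzian manifolds of order two
locally carry null parallel vector fields. They were subsequently classified
by Blanco, S\'anchez and Senovilla \cite{bss}, and by Alekseevsky and Galaev
\cite{alekseevsky-galaev}, while Galaev \cite{galaev} dealt with order three.
The introduction of \cite{bss} closes with several problems, among them the
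study of higher orders, that of metrics of index greater than one, and the
existence of compact quotients, the importance of the last one being credited
there to Zeghib. In \cite[Sect.~3.2]{bss} the growth of curvature along
geodesics is pointed out as an indication that compactness should be
obstructed. One is thus led to the following question.
\begin{equation}\label{que}
\text{In which signatures can a proper higher-order symmetric manifold be
compact?}
\end{equation}
Growth alone cannot decide it. Geodesics of a compact manifold with an
indefinite metric need not be complete and, even when they are, parallel
frames along them may be unbounded.

We answer (\ref{que}) for all signatures. The first step is a general
homogeneity theorem, proved in Section~\ref{pa}. Given a connection $\nabla$,
let us call a tensor field $T$ \emph{polynomial} if $\nabla^jT=0$ for some $j$.

\begin{main}\label{homog}
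Let a torsion-free connection on a compact manifold $M$ have a parallel volume
density and a polynomial curvature tensor. Given finitely many polynomial
tensor fields on $M$, any point of $M$ can be sent to any other one by a local
affine diffeomorphism preserving all of these fields.

In particular, every compact higher-order symmetric pseudo-Riemannian manifold
is locally homogeneous.
\end{main}

Neither compactness nor the volume assumption can be dropped
(Remark~\ref{needed}). For \emph{flat} connections, Theorem~\ref{homog}
amounts to the result of Goldman and Hirsch \cite{goldman-hirsch} that the
Zariski closure of the affine holonomy group of a compact affine manifold with
parallel volume acts transitively. Our proof follows their idea of playing an
orbit of too low a dimension against the nonvanishing of the total volume.
Having neither a developing map nor a model space, we deform the structure
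equations instead.

The next result, established in Section~\ref{pb}, uses the algebraic
information that comes with Theorem~\ref{homog}, and no local classification.

\begin{main}\label{nonex}
A compact higher-order symmetric manifold is locally symmetric if its metric
is Lorentzian, or has the signature $(2,2)$.
\end{main}

For orders two and three the Lorentzian case can also be deduced from the
normal forms in \cite{bss,alekseevsky-galaev,galaev}. In all the remaining
indefinite signatures the expected obstruction turns out not to exist.

\begin{main}\label{exist}
There exist geodesically complete compact higher-order symmetric manifolds of
each of the following kinds.
\begin{enumerate}
\item[(a)] Tori, with metrics of order five and any signature $(p,q)$ such
that $p,q\ge2$ and $p+q\ge5$.
\item[(b)] Manifolds of order two and any signature $(p,q)$ such that
$p,q\ge2$ and $p+q\ge6$.
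\item[(c)] Ricci-flat nilmanifolds of any given order $k\ge2$, and of
dimension at most $k+5$.
\end{enumerate}
\end{main}

Theorems~\ref{nonex} and~\ref{exist} together give the answer to (\ref{que}).

\begin{maincor}\label{answer}
Compact proper higher-order symmetric manifolds of signature $(p,q)$ exist if
and only if $p,q\ge2$ and $p+q\ge5$.
\end{maincor}

We do not determine the set of all orders occurring in a given signature. For
order two, the only case left undecided is that of $\{p,q\}=\{2,3\}$.

The manifolds in Theorem~\ref{exist} are quotients of homogeneous plane waves,
the indefinite counterparts of those studied in \cite{blau-oloughlin}. Compact
quotients of plane waves were earlier constructed and investigated, with other
curvature conditions in mind, by Derdzinski and Roter \cite{derdzinski-roter},
Kath and Olbrich \cite{kath-olbrich}, and Hanounah, Kath, Mehidi and Zeghib
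\cite{hkmz}.

After the preliminary Section~\ref{pr}, we describe in Section~\ref{js} a
unipotent group acting on the jets of polynomial tensor fields.
Section~\ref{df} contains the deformation argument, leading to
Theorem~\ref{homog} in Section~\ref{pa}. The consequences that it has in a
single tangent space are gathered in Section~\ref{ni} and applied, in
Section~\ref{pb}, to the two kinds of signatures named in
Theorem~\ref{nonex}. Sections~\ref{pw} and~\ref{pc}, which deal with the
examples, are independent of the rest.

\section{Preliminaries}\label{pr}

All manifolds carrying connections are connected and without boundary, and all
mappings are of class $C^\infty$. A metric of signature $(p,q)$ has $p$
minuses and $q$ pluses. Our sign convention is
$R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. The argument of differentiation
is written first, so that $(\nabla T)(v)=\nabla_vT$. With $B\cdot T$ denoting
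the action of an endomorphism $B$ on a tensor $T$ as a derivation, the Ricci
identity for a torsion-free connection reads
\begin{equation}\label{ric}
(\nabla^2T)(u,v)-(\nabla^2T)(v,u)=R(u,v)\cdot T.
\end{equation}

We need two facts about real linear algebraic groups. The first is the
Chevalley--Rosenlicht theorem \cite[Theorem~3.1.4]{corwin-greenleaf}: in a
finite-dimensional real vector space,
\begin{equation}\label{orb}
\begin{array}{l}
\text{every orbit of a connected unipotent linear group is a real algebraic}\\
\text{set, as well as a submanifold diffeomorphic to a Euclidean space.}
\end{array}
\end{equation}
The second one is due to Mostow \cite{mostow}; see also
\cite[Theorem~VIII.4.3]{hochschild}. If $L$ is a real linear algebraic group
with the unipotent radical $L_u$, then
\begin{equation}\label{lev}
\begin{array}{l}
L=L_0\ltimes L_u\text{ for a linearly reductive subgroup }L_0,
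\text{ and every linearly}\\
\text{reductive subgroup of }L\text{ is }L_u\text{-conjugate to a subgroup of }
L_0.
\end{array}
\end{equation}
Linear reductivity means complete reducibility of all rational
representations. We refer to such $L_0$ as a \emph{Levi subgroup}.

\begin{lemma}\label{fixed}
Let a real linear algebraic group $L$, rationally represented in a space $W$,
normalize a connected unipotent group $U\subseteq\mathrm{GL}(W)$ and leave a
$U$-orbit $Y$ invariant. Then every Levi subgroup $L_0$ of $L$ has a fixed
point in $Y$.
\end{lemma}

\begin{proof}
The algebraic group $L\ltimes U$ acts on $Y$, and has $L_0$ as a Levi
subgroup. Since $U$ is transitive, the isotropy group $H$ of any $y\in Y$
projects onto $L$. The unipotent radical of $H$ is therefore mapped into
$L_u$, and a Levi subgroup $H_0$ of $H$ projects onto $L/L_u$. By (\ref{lev}),
we may change $y$ so as to have $H_0\subseteq L_0$. As $L_0\to L/L_u$ is
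bijective, $H_0=L_0$.
\end{proof}

\begin{remark}\label{sections}
A fibre bundle with fibres diffeomorphic to a Euclidean space admits a smooth
section, and any two such sections are smoothly homotopic through sections
\cite[Sects.~6.7 and~12.2]{steenrod}.
\end{remark}

\begin{remark}\label{cartan}
Given a torsion-free connection on $M$, let $F:T_xM\to T_{x'}M$ be a linear
isomorphism. For $v\in T_xM$ near $0$, parallel transports along the geodesics
with the initial velocities $v$ and $Fv$ turn $F$ into an isomorphism $F_v$
between the tangent spaces at $\exp_xv$ and $\exp_{x'}Fv$. If every $F_v$
preserves $R$, then, by Cartan's theorem \cite[Sect.~1.7]{wolf},
$\exp_{x'}\circ F\circ\exp_x^{-1}$ is affine near $x$, and the $F_v$ are its
differentials.
\end{remark}

\section{Jets of polynomial tensor fields}\label{js}

In Sections~\ref{js}--\ref{pa} we fix a compact $n$-dimensional manifold $M$,
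a torsion-free connection $\nabla$ on $M$ with a parallel volume form, and a
finite list $\Theta$ of polynomial tensor fields, one of which is $R$. We
choose $k\ge1$ with $\nabla^k\Theta=0$.

Let $E=\R^n$ and $G=\mathrm{SL}(n,\R)$, with the Lie algebra $\fg$. The frames
of volume one form a principal $G$-bundle $P\to M$. The components of $\Theta$
relative to a frame lie in a direct sum $W_0$ of tensor spaces over $E$, and
those of $(\Theta,\nabla\Theta,\dots,\nabla^k\Theta)$ constitute a mapping
\begin{equation}\label{kap}
\kappa:P\to W=W_0\oplus\dots\oplus W_k,\qquad
W_j=(E^*)^{\otimes j}\otimes W_0,
\end{equation}
which is \emph{equivariant}: $\kappa(\pi a)=a^{-1}\kappa(\pi)$ for $\pi\in P$
and $a\in G$. Every $v\in E$ gives rise to the shift operator $N_v:W\to W$,
with
\begin{equation}\label{shf}
(N_vy)_j=y_{j+1}(v)\ \text{ if }j<k,\qquad(N_vy)_k=0.
\end{equation}
The operators $N_v$ are simultaneously strictly triangular. They thus generate
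the Lie algebra $\fu$ of a connected unipotent group $U$, which itself is
generated by all $\exp N_v$. Since $aN_va^{-1}=N_{av}$, the group $G$
normalizes $U$.

For $y\in W$, we let $r_y\in\Lambda^2E^*\otimes\mathfrak{gl}(E)$ be the
component of $y_0$ corresponding to $R$. Denoting by $\theta,\omega$ and
$\Omega$ the solder, connection and curvature forms on $P$, and by $D$ the
exterior covariant derivative, we have the structure equations
\begin{equation}\label{str}
D\theta=0,\qquad\Omega=r_\kappa(\theta,\theta),\qquad D\kappa=N_\theta\kappa,
\end{equation}
where $r_\kappa(\theta,\theta)$ sends $X,X'$ to $r_\kappa(\theta X,\theta X')$.
Due to the last equation, $\kappa$ maps every horizontal curve into a single
$U$-orbit and, along a horizontal lift $t\mapsto\pi(t)$ of a geodesic, with
$\theta(\dot\pi)=v$,
\begin{equation}\label{geo}
\kappa(\pi(t))=\exp(tN_v)\,\kappa(\pi(0)).
\end{equation}
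We now fix $w\in\kappa(P)$ and set
\begin{equation}\label{yol}
Y=Uw,\qquad\cO=GY,\qquad L=\{a\in G:aY=Y\}.
\end{equation}
By (\ref{orb}), $L$ is a real algebraic group. The set $\cO$ is an orbit of
$G\ltimes U$, and carries the manifold structure of a homogeneous space. As
for any Lie-group orbit, smooth mappings into $W$ with values in $\cO$ are
smooth as mappings into $\cO$. The $U$-orbits $aY$ being equal or disjoint,
\begin{equation}\label{bdl}
\cO\ni ay\mapsto aL\in G/L\quad(a\in G,\ y\in Y)
\end{equation}
is a well-defined $G$-equivariant bundle projection, with the fibre $Y$.

\begin{lemma}\label{ident}
One has $\kappa(P)\subseteq\cO$ and, whenever $y\in\cO$ and $u,v,z\in E$,
\begin{enumerate}
\item[(a)] $r_y(u,v)\in\fg$,
\item[(b)] $\cyc r_y(u,v)z=0$ and $\cyc r_{N_zy}(u,v)=0$, summed cyclically
over $u,v,z$,
\item[(c)] $[N_u,N_v]y=-r_y(u,v)\cdot y$,
\item[(d)] $T_y\cO=\{N_\xi y+\eta\cdot y:\xi\in E,\ \eta\in\fg\}$.
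\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion follows from (\ref{geo}), as any two points of $M$ can be joined
by a broken geodesic.

At points $y\in\kappa(P)$, (a) holds since the volume form is parallel, (b)
consists of the two Bianchi identities, and (c) is (\ref{ric}) applied to all
$\nabla^j\Theta$. These are polynomial equations in $y$. Let a polynomial $f$
on $W$ vanish on $\kappa(P)$. If $y\in\kappa(P)$, then, by (\ref{geo}),
$f(\exp(tN_v)y)=0$ for $t$ near $0$, and hence, this being a polynomial in
$t$, for all $t$. The ideal of polynomials vanishing on $\kappa(P)$ is thus
invariant under $U$, as well as under $G$. Its elements consequently vanish on
$\cO$, which gives (a)--(c).

The vector fields $y\mapsto N_vy$ and $y\mapsto B\cdot y$ on $\cO$, with
$v\in E$ and $B\in\fg$, generate a $C^\infty(\cO)$-module. It is closed under
Lie brackets in view of (a), (c) and the relation $[B,N_v]=N_{Bv}$. It
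therefore contains the vector fields induced by all elements of $\fg$ and
$\fu$, and (d) follows.
\end{proof}

\section{Deformations of the structure equations}\label{df}

The construction used below is a version, for our situation, of the homotopy
of Lie-algebroid morphisms, cf.\ \cite[Sect.~1]{crainic-fernandes}. The form
$\theta$ is allowed to degenerate in the course of the deformation, which is
why no completeness is needed.

\begin{lemma}\label{deform}
Let $\kappa$ be smoothly homotopic, through equivariant mappings $P\to\cO$, to
a mapping with values in a single $G$-orbit $\cO'\subseteq\cO$. Then
$\dim\cO'=\dim\cO$.
\end{lemma}

\begin{proof}
We treat the homotopy as an equivariant mapping $\hat\kappa$ on the principal
bundle $\hat P=P\times[0,1]$ over $M\times[0,1]$, and write a dot for the
derivative in $t\in[0,1]$. By Lemma~\ref{ident}(d), the assignment
$(\xi,\eta)\mapsto N_\xi\hat\kappa+\eta\cdot\hat\kappa$ defines a surjective
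morphism of vector bundles over $M\times[0,1]$. Using a right inverse of it,
we get equivariant mappings $\xi:\hat P\to E$ and $\eta:\hat P\to\fg$ with
$\partial_t\hat\kappa=N_\xi\hat\kappa+\eta\cdot\hat\kappa$. Let
$a:\hat P\to G$ solve $\dot a=\eta a$, with $a=\mathrm{Id}$ at $t=0$. The
replacement of $\hat\kappa,\xi$ by $a^{-1}\hat\kappa,\,a^{-1}\xi$ preserves
equivariance and the hypotheses at $t=0,1$. We may thus assume that
\begin{equation}\label{kdt}
\partial_t\hat\kappa=N_\xi\hat\kappa.
\end{equation}

We define $1$-forms $\theta_t,\omega_t$ on $P$, valued in $E$ and $\fg$, by
\begin{equation}\label{ode}
\dot\theta_t=d_P\xi+\omega_t\xi,\qquad
\dot\omega_t=r_{\hat\kappa}(\xi,\theta_t),\qquad
(\theta_0,\omega_0)=(\theta,\omega),
\end{equation}
where $d_P$ is the differential along $P$; cf.\ Lemma~\ref{ident}(a). For the
pair $(\theta_t,\omega_t-\omega)$ this is an inhomogeneous \emph{linear}
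ordinary differential equation in each fibre of the bundle over $M$ whose
sections are the horizontal equivariant $1$-forms valued in $E\oplus\fg$. A
smooth solution thus exists for all $t\in[0,1]$. On $\hat P$ we obtain a
connection form $\hat\omega=\omega_t$, having no $dt$ term, and a horizontal
equivariant form $\hat\theta=\theta_t+\xi\,dt$. With $D$ and $\hat\Omega$
referring now to $\hat\omega$, let
\[
\tau=D\hat\theta,\qquad
\rho=\hat\Omega-r_{\hat\kappa}(\hat\theta,\hat\theta),\qquad
\sigma=D\hat\kappa-N_{\hat\theta}\hat\kappa.
\]
Equations (\ref{kdt})--(\ref{ode}) state precisely that the interior products
of $\tau,\rho,\sigma$ with $\partial_t$ are zero. We claim that
\begin{equation}\label{van}
\tau,\ \rho\text{ and }\sigma\text{ vanish identically on }\hat P.
\end{equation}
In fact, $D^2$ equals the action of $\hat\Omega$, while $D\hat\Omega=0$, and
the linear mappings $v\mapsto N_v$, $y\mapsto r_y$ are $G$-equivariant. Hence
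\begin{equation}\label{err}
\begin{aligned}
(D\tau)(X,X',X'')&=\cyc\rho(X,X')\,\hat\theta X'',\\
(D\rho)(X,X',X'')&=-\cyc\big[r_{\sigma X}(\hat\theta X',\hat\theta X'')
+r_{\hat\kappa}(\tau(X,X'),\hat\theta X'')\big],\\
(D\sigma)(X,X')&=\rho(X,X')\cdot\hat\kappa-N_{\tau(X,X')}\hat\kappa
+N_{\hat\theta X}\,\sigma X'-N_{\hat\theta X'}\,\sigma X.
\end{aligned}
\end{equation}
The terms not involving $\tau,\rho,\sigma$ have cancelled here because
$\hat\kappa$ takes values in $\cO$: in the first two lines due to the two
identities of Lemma~\ref{ident}(b), and in the third due to
Lemma~\ref{ident}(c). For $X=\partial_t$, and $X',X''$ tangent to $P$, the
left-hand sides are the $t$-derivatives of $\tau(X',X'')$, $\rho(X',X'')$ and
$\sigma X'$. At each point of $P$, (\ref{err}) is therefore a homogeneous
linear differential equation in $t$ for $(\tau,\rho,\sigma)$. The initial
value is zero by (\ref{str}), which proves (\ref{van}).

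The $n$-form $\mu=\hat\theta^1\wedge\dots\wedge\hat\theta^n$ is horizontal and
$G$-invariant, and so it descends to $M\times[0,1]$. It is closed, as
$\tau=0$ gives $d\mu=-(\tr\hat\omega)\wedge\mu=0$. On $M\times\{0\}$ it equals
the original volume form. By Stokes's theorem, $\mu$ restricted to
$M\times\{1\}$ is nonzero somewhere, that is, $\theta_1:T_\pi P\to E$ is
surjective for some $\pi\in P$.

Let $y=\hat\kappa(\pi,1)\in\cO'$. Since $\sigma=0$, every $X\in T_\pi P$ has
\[
N_{\theta_1X}\,y=d\hat\kappa(X)+(\omega_1X)\cdot y\in T_y\cO'.
\]
Thus, $T_y\cO'$ contains $N_vy$ for all $v\in E$, as well as $\fg\cdot y$.
Lemma~\ref{ident}(d) now yields $T_y\cO'=T_y\cO$.
\end{proof}

\section{Proof of Theorem~\ref{homog}}\label{pa}

We establish a more precise statement, needed later.

\begin{theorem}\label{trans}
Under the assumptions of Section~\ref{js}, the unipotent radical $L_u$ of the
group $L$ in \textup{(\ref{yol})} acts on $Y$ transitively, and some Levi
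subgroup of $L$ fixes $w$.
\end{theorem}

\begin{proof}
By Lemma~\ref{fixed}, a Levi subgroup $L_0$ fixes a point $y\in Y$. The orbit
$Y'=Ly$ thus equals $L_uy$ and so, according to (\ref{orb}), it is closed and
diffeomorphic to a Euclidean space.

The composite of $\kappa$ and (\ref{bdl}) is an equivariant mapping
$P\to G/L$, which makes $P_L=\kappa^{-1}(Y)$ a reduction of $P$ to the
structure group $L$. The restriction of $\kappa$ to $P_L$ amounts to a section
of the associated bundle $P_L\times_LY$ over $M$. Remark~\ref{sections} shows,
first, that the subbundle $P_L\times_LY'$ has a section and, secondly, that
the two sections are homotopic in $P_L\times_LY$. Extending this homotopy
equivariantly from $P_L$ to $P$, we see that Lemma~\ref{deform} applies to
$\cO'=Gy$. Both $\cO'$ and $\cO$ are bundles over $G/L$, with the fibres $Y'$
and $Y$. Hence $\dim Y'=\dim Y$. Being open and closed in the connected
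manifold $Y$, the orbit $Y'$ equals $Y$. In particular, $w\in L_uy$ is fixed
by a conjugate of $L_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homog}]
Passing to the orientation covering, we may assume that there is a parallel
volume form. Let $\Theta$ consist of $R$ and the given tensor fields.
Theorem~\ref{trans} gives $\cO=Gw$, and so, at any two points $x,x'\in M$,
there are frames at which $\kappa$ equals $w$. Let $F$ send one of them to the
other. By (\ref{geo}), the isomorphisms $F_v$ of Remark~\ref{cartan} preserve
all the tensors in $\Theta$. The same is therefore true for the resulting
local affine diffeomorphism. For the final clause, one includes the metric in
$\Theta$.
\end{proof}

\begin{remark}\label{needed}
The Lorentzian metric $2\,dt\,ds+tx^2dt^2+dx^2$ on $\R^3$ has $\nabla^2R=0$,
and $R$ vanishes precisely where $t=0$, cf.\ (\ref{cur}) below. Thus,
Theorem~\ref{homog} fails without compactness. Next, the connection on $\R^3$
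whose only nonzero Christoffel symbol is $\Gamma^z_{xx}=y^2$ has the curvature
tensor $2y\,(dy\wedge dx)\otimes dx\otimes\partial_z$, with
$dx,dy,\partial_z$ all parallel. Being invariant under
$(x,y,z)\mapsto(2x,2y,16z)$, it descends from $\R^3\smallsetminus\{0\}$ to
$S^2\times S^1$, where it has $\nabla^2R=0$ without being locally homogeneous.
The parallel volume density is therefore needed as well.
\end{remark}

\section{The nilpotent ideal}\label{ni}

In this section and the next, $(M,g)$ is a compact oriented higher-order
symmetric manifold of order $k\ge2$. We apply Theorem~\ref{trans} to
$\Theta=(R,g)$, and use a frame at which $\kappa=w$ to identify $E$ with a
tangent space $T_xM$, writing $\langle\,,\rangle$ for $g_x$. All tensors are
evaluated at $x$ and treated as covariant. Every point of $Y$ has the metric
component $\langle\,,\rangle$, so that $L$ consists of linear isometries.

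Let $\fl=\fl_0\oplus\fn$ be the Lie algebra of $L$, where $\fl_0$ corresponds
to a Levi subgroup fixing $w$, and $\fn$ to $L_u$. Thus, $\fn$ is an ideal
formed by nilpotent endomorphisms of $E$, while $\fl_0$ acts on $E$ completely
reducibly and annihilates all $\nabla^jR$. Since $N_vw\in T_wY=\fn\cdot w$,
\begin{equation}\label{der}
\text{for each }v\in E\text{, some }A\in\fn\text{ has }
\nabla_v\nabla^jR=A\cdot\nabla^jR\text{ for all }j\ge0.
\end{equation}
We set
\[
T=\nabla^{k-2}R,\quad S=\nabla^{k-1}R,\quad Q=\{S(v):v\in E\},\quad
K=\{v\in E:S(v)=0\}.
\]
As $S$ is the value of a nonzero parallel tensor field, $Q\ne\{0\}$, and $K$
is the fibre of a parallel distribution. From (\ref{der}) and induction on $j$,
\begin{equation}\label{nrz}
\fn\cdot R\ne\{0\}.
\end{equation}
By (\ref{shf}), the components of points of $Y$ that correspond to
$(\nabla^{k-2}R,\nabla^{k-1}R)$ range over $(T+Q)\times\{S\}$. Since $L$
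preserves $Y$, and $L_u$ is transitive on it,
\begin{equation}\label{tpq}
\fl\cdot S=\{0\},\qquad\fl\cdot(T+Q)\subseteq Q,\qquad\fn\cdot T=Q.
\end{equation}
The first equality means that $B\cdot[S(v)]=S(Bv)$ for $B\in\fl$. Hence $K$ is
$\fl$-invariant, and $v\mapsto S(v)$ induces an isomorphism $E/K\to Q$ of
$\fl$-modules.

\begin{lemma}\label{common}
The $\fl_0$-module $Q'=Q/(\fn\cdot Q)$ is nonzero, and is a quotient both of
$\fn$ and of $E/\fn E$.
\end{lemma}

Namely, $Q'\ne\{0\}$ by Engel's theorem, and the two surjections come from
$A\mapsto A\cdot T$ and $v\mapsto S(v)$. The former is $\fl_0$-equivariant
since $\fl_0\cdot T=\{0\}$.

\begin{lemma}\label{holon}
Let $\fh$ be the span of all $r_y(u,v)$ with $y\in Y$ and $u,v\in E$.
\begin{enumerate}
\item[(a)] $\fh\subseteq\fl$.
\item[(b)] Each of these $r_y(u,v)$ annihilates some element of $T+Q$.
\item[(c)] If $z\in E$ and $\fh z=\{0\}$, then every $\nabla^jR$ vanishes
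whenever one of its arguments equals $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{ident}(c), $r_y(u,v)\cdot y\in\fu y$ is tangent to the fibre $Y$
of (\ref{bdl}), which gives (a). The same identity yields (b): as
$\nabla^kR=0$, the component of $[N_u,N_v]y$ corresponding to $\nabla^{k-2}R$
is zero.

The definition of $\fh$ makes sense at any $\pi\in P$, with $U\kappa(\pi)$
instead of $Y$. The resulting space depends on $\pi$ equivariantly, and is
constant along horizontal curves. Thus, $\fh$ is a fibre of a parallel
subbundle of $\mathrm{End}\,TM$ containing all curvature operators. The common
kernel of this subbundle is a parallel distribution in which the connection is
flat, and so $z$ in (c) extends to a local parallel vector field. Such a field
annihilates $R$. It is also a Killing field with $\nabla z=0$, so that
$\nabla_z\nabla^iR=\mathcal{L}_z\nabla^iR=0$ for all $i\ge0$. Covariant
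differentiation of these equalities gives (c).
\end{proof}

\section{Proof of Theorem~\ref{nonex}}\label{pb}

Suppose that, on the contrary, the order is $k\ge2$. Replacing $M$, if
necessary, by its orientation covering, we are in the situation of
Section~\ref{ni}. Note that $\fn\ne\{0\}$ by (\ref{nrz}), which already
excludes definite metrics.

\begin{lemma}\label{lorentz}
The metric is not Lorentzian.
\end{lemma}

\begin{proof}
Let the signature be $(1,n-1)$. By Engel's theorem, $\fn E$ contains nonzero
vectors annihilated by $\fn$. They form, along with $0$, an $\fl$-invariant
subspace, which is null since $\fn$ consists of skew-adjoint operators. It is
thus a null line $\R\ell\subseteq\fn E$. Complete reducibility gives an
$\fl_0$-invariant decomposition $E=\R\ell\oplus F\oplus\R\ell'$, where $\ell'$
is null and $F=\{\ell,\ell'\}^\perp$ is positive definite. Elements of $\fn$
act trivially on $\ell^\perp/\R\ell$, being nilpotent and skew-adjoint there.
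Therefore, for some nonzero $\fl_0$-invariant subspace $\fa\subseteq F$,
\[
\fn=\{\ell\wedge a:a\in\fa\},\quad\text{where }\
(\ell\wedge a)v=\langle\ell,v\rangle a-\langle a,v\rangle\ell.
\]
If $B\in\fl_0$ and $B\ell=\lambda\ell$, then $B\ell'=-\lambda\ell'$ and
$[B,\ell\wedge a]=\ell\wedge(\lambda a+Ba)$. The eigenvalues of $B$ in $\fn$
thus have the real part $\lambda$, and those in $E/\fn E$ have the real part
$0$ or $-\lambda$. Lemma~\ref{common} gives $\lambda=0$. Hence
\begin{equation}\label{lez}
\fl\ell=\{0\}.
\end{equation}

We next show that $K\subseteq\ell^\perp$. Otherwise, let $v\in K$ have
$\langle\ell,v\rangle\ne0$. Applying $\ell\wedge a$ to $v$, once and twice, for
nonzero $a\in\fa$, we see that $K$ contains $\ell$ and $\fa$. Thus, $K$ is
nondegenerate, as it contains the Lorentzian plane spanned by $v$ and $\ell$,
while $\fn K^\perp=\{0\}$. We pick a nonzero vector $z\in K^\perp$, so that
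$S(z)\ne0$. Since $K$ and $K^\perp$ are complementary and parallel, $g$ is
locally a product metric, and $\nabla^{k-1}R$ has no mixed components.
Consequently, $S(z)$ is nonzero on some arguments all of which lie in
$K^\perp$. However, by (\ref{der}), $S(z)=A\cdot T$ with $A\in\fn$, and
$A\cdot T$ vanishes on such arguments because $AK^\perp=\{0\}$. This
contradiction proves the inclusion.

The formula $\varphi(S(v))=\langle\ell,v\rangle$ now defines a nonzero linear
functional $\varphi$ on $Q$, vanishing on $\fl\cdot Q$ due to (\ref{lez}). In
view of (\ref{tpq}), we get a linear functional $\chi$ on $\fl$ with
\[
\chi(B)=\varphi(B\cdot T')\quad\text{for every }T'\in T+Q.
\]
It vanishes on $\fl_0$, on $[\fl,\fl]$ and, by Lemma~\ref{holon}(a)--(b), on
$\fh$. On the other hand, $\chi$ is nonzero on $\fn$, as $\fn\cdot T=Q$. Thus,
\[
\chi(\ell\wedge a)=\langle z,a\rangle\ \text{ for some }
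z\in\fa\smallsetminus\{0\}\text{ and all }a\in\fa.
\]
For $B\in\fl_0$ and $a\in\fa$ we have
$\langle Bz,a\rangle=-\chi([B,\ell\wedge a])=0$, and so $Bz=0$. Any element
$B+\ell\wedge a$ of $\fh$, with $B\in\fl_0$, has $\langle z,a\rangle=0$, and
hence annihilates $z$. By (\ref{lez}), it also annihilates $\ell$. The image
of $\ell\wedge z$ being spanned by $\ell$ and $z$, Lemma~\ref{holon}(c) yields
$(\ell\wedge z)\cdot T=0$. Therefore
$\langle z,z\rangle=\chi(\ell\wedge z)=0$, although $z$ is a nonzero vector in
the positive definite space $F$.
\end{proof}

\begin{lemma}\label{neutral}
The signature is not $(2,2)$.
\end{lemma}

\begin{proof}
Otherwise we may identify $E$ with $\R^2\otimes\R^2$, and $\mathfrak{so}(E)$
with $\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$. The two projections
$\fn_1,\fn_2$ of $\fn$ are spaces of nilpotent $2\times2$ matrices, and so
have dimensions at most $1$. Let, for instance, $\fn_1\ne\{0\}$.

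Then $\fl$ preserves a line in either factor $\R^2$. In fact, if
$\fn_i\ne\{0\}$, we use the kernel of $\fn_i$. If $\fn_2=\{0\}$, then
(\ref{tpq}) gives $\dim Q=1$, so that $K$ is an invariant hyperplane
containing $\fn E=(\mathrm{Ker}\,\fn_1)\otimes\R^2$, and we use the line in
the second factor corresponding to $K/\fn E$. Being triangular and completely
reducible, $\fl_0$ is diagonalizable. We can thus choose, in each factor, a
basis $e_+,e_-$, with $e_+$ spanning the above line, such that $\fl_0$
consists of pairs
\[
H_{a,b}=(\mathrm{diag}(a,-a),\,\mathrm{diag}(b,-b)).
\]
Also, $\fn$ lies in the span of the commuting operators $X_1,X_2$, where
$X_i$ acts in the $i$th factor, sending $e_-$ to $e_+$ and $e_+$ to $0$.
They are eigenvectors of $\ad H_{a,b}$ for the eigenvalues $2a$ and $2b$.

Identifying skew-adjoint operators with $2$-forms, we have $R\in S^2\fl$ by
Lemma~\ref{holon}(a) and the pair symmetry of $R$. As $\fn$ is Abelian,
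(\ref{nrz}) implies that $\fl_0\ne\{0\}$.

If $\fn$ were spanned by $X_1+cX_2$ with $c\ne0$, a nonzero element of $\fl_0$
would have the form $H_{a,a}$, with $a\ne0$. Its eigenvalue in $\fn$ would be
$2a$, while those in $E/\fn E$ would lie in $\{0,-2a\}$, since
$e_+\otimes e_+\in\fn E$. This contradicts Lemma~\ref{common}.

Thus, $\fn$ is spanned by $X_1$, or by $X_1$ and $X_2$. In both cases $Q'$ is
a line, spanned by the image of $e_-\otimes e_-$, on which $H_{a,b}$ acts as
multiplication by $-a-b$. By Lemma~\ref{common}, one of the equalities
$-a-b=2a$ and $-a-b=2b$ holds throughout $\fl_0$. Hence $\fl_0=\R H$, where
$H=H_{1,-3}$ or $H=H_{-3,1}$. The eigenvalues of $\ad H$ in $\fl$ are simple
and belong to $\{0,2,-6\}$, so that the condition $H\cdot R=0$ forces
$R\in S^2\fl$ to equal $cH\otimes H$ for some $c\in\R$. The first Bianchi
identity now reads $cH\wedge H=0$. However, $H$ has in $E$ the eigenvalues
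$\pm2,\pm4$, which makes it a nondegenerate $2$-form. Thus $c=0$, contrary to
(\ref{nrz}).
\end{proof}

Lemmas~\ref{lorentz} and~\ref{neutral} prove Theorem~\ref{nonex}.

\section{Compact plane waves}\label{pw}

Consider the following data.
\begin{equation}\label{dat}
\begin{array}{l}
\text{A pseudo-Euclidean space }V\text{, a skew-adjoint operator }Z
\text{ and a self-adjoint}\\
\text{operator }C\text{ in }V\text{, a number }c>0\text{, and a lattice }
\Lambda\subseteq V\text{ such that}\\
e^{cB}\Lambda=\Lambda\text{, where }B=C+Z.
\end{array}
\end{equation}
On $\R^2\times V$, with the coordinates $t,s,x$, the metric
\begin{equation}\label{met}
2\,dt\,ds+\langle e^{tB}dx,\,e^{tB}dx\rangle
\end{equation}
is invariant under the translations of $s$ by $\Z$, those of $x$ by $\Lambda$,
and the mapping $(t,s,x)\mapsto(t+c,\,s,\,e^{-cB}x)$. It thus descends to a
metric $g$ on a compact manifold $M$, the product of a circle and the mapping
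torus of the automorphism $e^{-cB}$ of $V/\Lambda$. If $V$ has the signature
$(p-1,q-1)$, that of $g$ is $(p,q)$.

\begin{lemma}\label{waves}
The manifold $(M,g)$ is geodesically complete. With $A=C^2+[C,Z]$, it has
$\nabla^jR=0$ if and only if $(\ad Z)^jA=0$, and it is Ricci-flat if and only
if $\tr A=0$.
\end{lemma}

\begin{proof}
Let $J=e^{-tZ}e^{tB}$, so that $\dot J=\Gamma J$ for the self-adjoint operator
$\Gamma=e^{-tZ}Ce^{tZ}$, the dot denoting $d/dt$. We introduce the global
coordinates $t,s',y$, where $y=Jx$ and $s'=s-\frac12\langle\Gamma y,y\rangle$.
Then $J\,dx=dy-\Gamma y\,dt$ and, as $e^{-tZ}$ is an isometry, (\ref{met})
becomes
\begin{equation}\label{bri}
2\,dt\,ds'+\langle A(t)y,y\rangle\,dt^2+\langle dy,dy\rangle,\qquad
A(t)=\dot\Gamma+\Gamma^2=e^{-tZ}Ae^{tZ}.
\end{equation}
Along a geodesic of (\ref{bri}), $t$ is an affine function of the parameter,
$y$ satisfies a linear differential equation, and $s'$ is then obtained by
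integration. This gives completeness.

In linear coordinates $y^i$ on $V$, the form $dt$ is parallel and each
$\nabla dy^i$ is a functional multiple of $dt\otimes dt$, so that the forms
$dt\wedge dy^i$ are parallel. Up to an overall sign, the covariant curvature
tensor of (\ref{bri}) equals
\begin{equation}\label{cur}
\textstyle\sum_{i,l}\langle A(t)\partial_i,\partial_l\rangle\,
(dt\wedge dy^i)\otimes(dt\wedge dy^l),
\end{equation}
and the Ricci tensor is $(\tr A)\,dt\otimes dt$. Hence $\nabla^jR$ arises from
(\ref{cur}) by tensoring with $dt^{\otimes j}$ and replacing $A(t)$ with its
$j$th derivative, $(-1)^je^{-tZ}[(\ad Z)^jA]e^{tZ}$.
\end{proof}

\begin{remark}\label{nilp}
If $B$ is nilpotent and has an integer matrix in a basis of the
$m$-dimensional space $V$, then the lattice condition in (\ref{dat}) holds for
$c=m!$ and the lattice generated by this basis, and $M$ is a nilmanifold.
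\end{remark}

\section{Proof of Theorem~\ref{exist}}\label{pc}

Neither the order nor completeness is affected by changing the sign of the
metric, or by forming the product with a flat torus of any signature. It thus
suffices to prove (a) for the signature $(2,3)$, and (b) for $(2,4)$ and
$(3,3)$. In each case we exhibit data (\ref{dat}) and use Lemma~\ref{waves}.

For odd $m\ge3$, let $V_m$ have a basis $e_1,\dots,e_m$ with
\begin{equation}\label{vem}
\langle e_i,e_j\rangle=(-1)^i\delta_{i+j,\,m+1},\qquad Ze_i=e_{i-1},
\end{equation}
where $e_i=0$ for $i\le0$. Then $Z$ is skew-adjoint. When $m=3$ the signature
is $(1,2)$, and an operator with the matrix $[C_{ij}]$ is self-adjoint if and
only if $C_{11}=C_{33}$, $C_{12}=-C_{23}$ and $C_{21}=-C_{32}$.

For (a), we take $V=V_3$ and
\[
C=\begin{bmatrix}0&1&0\\-2&0&-1\\0&2&0\end{bmatrix},\quad\text{so that}\quad
B=\begin{bmatrix}0&2&0\\-2&0&0\\0&2&0\end{bmatrix},\quad
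A=\begin{bmatrix}0&0&1\\0&-8&0\\-4&0&0\end{bmatrix}.
\]
As $B^3=-4B$, we have $e^{\pi B}=\mathrm{Id}$. With $c=\pi$ and any lattice,
$M$ is the five-dimensional torus. Since $Z^3=0$, we get $(\ad Z)^5=0$, while
$(\ad Z)^4A=6Z^2AZ^2=-24Z^2\ne0$. The order is therefore five.

For (b) in the signature $(2,4)$, let $V$ be the orthogonal direct sum of
$V_3$ and a positive definite line, on which we set $Z=0$ and
$C=-\mathrm{Id}$. On $V_3$ we choose
\[
C=\begin{bmatrix}1&0&-\frac12\\0&-1&0\\0&0&1\end{bmatrix},\quad
\text{so that}\quad
B=\begin{bmatrix}1&1&-\frac12\\0&-1&1\\0&0&1\end{bmatrix},\quad
A=\begin{bmatrix}1&2&-1\\0&1&-2\\0&0&1\end{bmatrix}.
\]
On the whole of $V$ we have $B^2=\mathrm{Id}$ and $\tr B=0$. If $e^c$ is the
quadratic unit $(3+\sqrt5)/2$, then $e^{cB}$ is conjugate to the direct sum of
two copies of $\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$, and
hence maps some lattice onto itself. Finally, $[Z,A]=-4Z^2$ is nonzero and
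commutes with $Z$, which makes the order equal to two.

For (b) in the signature $(3,3)$, let $V=\R^2\otimes\R^2$ carry the tensor
square of the area form, an inner product of signature $(2,2)$. With
$X=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ and
$X'=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$, we set
$Z=X\otimes\mathrm{Id}$ and $C=X'\otimes X$. They are skew-adjoint and
self-adjoint, respectively, as traceless $2\times2$ matrices are skew-adjoint
relative to the area form. Since $B^2=\mathrm{Id}\otimes X$,
Remark~\ref{nilp} applies. Here $A=[X',X]\otimes X$, and $[Z,A]=2X\otimes X$
is again nonzero and commutes with $Z$.

To prove (c), we fix $k\ge2$, let $m$ be the odd one of the integers $k+2$ and
$k+3$, and use $V=V_m$ with (\ref{vem}). Writing
$(a\odot b)x=\langle a,x\rangle b+\langle b,x\rangle a$, we set
$C=e_1\odot e_{k+1}$. As $k+1<m$, the matrices of $C$ and $Z$ are strictly
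upper triangular, with integer entries. Thus, Remark~\ref{nilp} applies, and
$\tr A=0$. Next, $[Z,a\odot b]=Za\odot b+a\odot Zb$, and so
$(\ad Z)^jC=e_1\odot e_{k+1-j}$. The operator $C^2$, being a multiple of
$e_1\odot e_1$, commutes with $Z$. Consequently,
\[
(\ad Z)^jA=-e_1\odot e_{k-j}\quad\text{for all }j\ge1,
\]
which is zero if and only if $j\ge k$. The resulting Ricci-flat nilmanifold
has the order $k$ and the dimension $m+2\le k+5$. This completes the proof of
Theorem~\ref{exist}.

\end{document}
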